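\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\prob}{Prob}

\title{\LARGE\bf Correlated Equilibria in Continuous Games:\\ Sharp Degree Bounds and Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stein, Parrilo, and Ozdaglar characterized correlated equilibria by inequalities indexed by squares of polynomials. We make their theorem quantitative. In smooth games on boxes, polynomials of degree $d$ suffice up to an error of order $d^{-2}$, and this order is optimal. Their moment relaxations obey the same bound. We also determine what the full family of inequalities can describe: for $n\geq2$, every nonempty compact convex subset of $\R^n$ is the set of correlated equilibrium payoffs of an $n$-player polynomial game. Even with two players and rational coefficients, this set need not be semialgebraic and the optimal welfare need not be computable.
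\end{abstract}

\section{Introduction}

The correlated equilibria of a finite game solve a finite system of linear inequalities. When the strategy sets are infinite, there is one inequality for every measurable way of departing from a recommendation. The main theorem of Stein, Parrilo, and Ozdaglar \cite[Theorem 2.10]{spo} replaces these departures by test functions, which for Euclidean strategy sets may be taken to be squares of polynomials. In polynomial games, bounding the degree of the test functions gives a hierarchy of semidefinite programs (SDPs).

That theorem uses all degrees at once, and it leaves two questions open. The first is how much is lost by stopping at degree $d$. No rate of convergence is proved in \cite{spo} for either of its SDP algorithms, and finding one is posed there as a problem. The second is what kind of set appears in the limit. The analogy in Table \ref{tab:summary} suggests a semidefinite description, and the corresponding cell in \cite{spo} contains a question mark. We answer both questions.

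\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|}
 & Nash & Nash (zero sum) & Correlated\\
\hline
Finite games & Semialgebraic & LP & LP\\
\hline
Polynomial games & Semialgebraic \cite{sop08} & SDP \cite{par} & \textbf{Any compact convex set}\\
\hline
\end{tabular}
\caption{Descriptions of equilibrium payoff sets. The bold entry is Theorem \ref{thm:universal}.}
\label{tab:summary}
\end{table}

\paragraph{Contributions}
\begin{itemize}
\item We strengthen the characterization by squares to one of bounded degree (Theorem \ref{thm:degree}). A measure which passes the tests of degree $d$ with tolerance $\epsilon$ becomes an $(\epsilon+\delta)$-correlated equilibrium after a little noise is added to each recommendation. For all continuous utilities $\delta$ is controlled by the modulus of continuity. For smooth utilities on boxes $\delta=O(d^{-2})$, and a quadratic game shows that this is optimal.

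\item We characterize the correlated equilibrium payoff sets of polynomial games (Theorem \ref{thm:universal}). With $n\geq2$ players they are exactly the nonempty compact convex sets, and the degree needed depends only on $n$. We also characterize the sets which arise from algebraic coefficients.

\item We prove quadratic rates, measured by the incentive to deviate, for both SDP algorithms of \cite{spo} (Proposition \ref{prop:adaptive} and Theorem \ref{thm:moment}). In contrast, there is a two-player game with rational coefficients whose optimal correlated equilibrium welfare cannot be approximated to prescribed accuracy by any algorithm (Corollary \ref{cor:noncomputable}).
\end{itemize}

\paragraph{Related literature} The closest work in game theory is the following.
\begin{itemize}
\item Stein, Ozdaglar, and Parrilo \cite{sop11} show that finitely many moments cannot decide whether a given measure is a correlated equilibrium. This does not rule out a finite description of the set of attainable moments or payoffs, which is what optimization requires. Theorem \ref{thm:universal} does.

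\item Lehrer, Solan, and Viossat \cite{lsv} realize every polytope as the correlated equilibrium payoff set of a finite game. Theorem \ref{thm:universal} is the counterpart for polynomial games. The universality theorems for Nash equilibria of Datta \cite{datta} and Vigeral \cite{vig} stay within the semialgebraic sets.

\item Kong, Kleniati, and Rustem \cite{kkr} prove asymptotic convergence of SDP relaxations to the optimal welfare. By Corollary \ref{cor:noncomputable}, no computable rate can be attached to such a result.

\item For finding a single approximate equilibrium, Fishelson et al.\ \cite{fish} give rates for learning algorithms based on discretization, and Anagnostides et al.\ \cite{fixed} prove PPAD-hardness when the dimension grows. Our negative results concern the whole equilibrium set and need only two players on an interval.
\end{itemize}
The proofs borrow ideas from several other places.
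\begin{itemize}
\item Lemma \ref{lem:kernel} is an instance of the polynomial kernel method \cite{ls}. Gribling, de Klerk, and Vera \cite{gkv} construct sum of squares kernels on the cube with error $O(d^{-2}\log^3d)$, and our last step, normalization by a truncated geometric series, appears in their work. Sharp degree bounds for positivity certificates are the subject of \cite{blom,zg}, and we claim nothing new about polynomial optimization itself. Rates for generalized moment problems are known under regularity or dual attainment hypotheses \cite{stl,gm}, which we do not assume.

\item Kakade and Foster \cite{kf} use random rounding to pass from continuous test functions to calibration. The noise in Theorem \ref{thm:degree} serves the same purpose.

\item Our universal games have a default equilibrium, as do the reductions of Conitzer and Sandholm \cite{cs}. Evaluating Diophantine polynomials by matrix products is a classical device in automata theory \cite{ss}.
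\end{itemize}

Section \ref{sec:char} proves the two characterizations and Section \ref{sec:comp} treats algorithms. Section \ref{sec:future} lists open problems, and the appendix states the classical results we use.

\section{Characterizations of Correlated Equilibria}
\label{sec:char}

Games have players $i=1,\ldots,n$, compact strategy sets $C_i\subseteq[-1,1]^{k_i}$, and continuous utilities $u_i$ on $C=\prod_iC_i$. The game is \textbf{polynomial} if every $C_i$ is $[-1,1]$ and every $u_i$ is a polynomial. We write $\Delta(C)$ for the Borel probability measures on $C$, $|\cdot|$ for the Euclidean norm, and $\phi_*\mu$ for the image of a measure under a map. We let $\N=\{0,1,\ldots\}$ and $G_m=\{j/m: j\in\Z,\ |j|\leq m\}$.

\begin{definition}
A measure $\pi\in\Delta(C)$ is an \textbf{$\epsilon$-correlated equilibrium} if
\[
\int[u_i(\zeta(s_i),s_{-i})-u_i(s)]\,d\pi\leq\epsilon
\]
for every player $i$ and Borel map $\zeta:C_i\to C_i$. When $\epsilon=0$ it is a \textbf{correlated equilibrium}.
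\end{definition}

Correlated equilibria exist \cite{hs}. The $\epsilon$-correlated equilibria form a weak* compact convex set, and weak* limit points of $\epsilon^k$-correlated equilibria with $\epsilon^k\to0$ are correlated equilibria \cite[Corollaries 2.15 and 2.16]{spo}.

\subsection{Test Functions of Bounded Degree}

\begin{definition}
A measure $\pi\in\Delta(C)$ \textbf{passes the tests of degree $d$ with tolerance $\epsilon$} if
\[
\sum_j\int p_j(s_i)^2\,[u_i(t^j,s_{-i})-u_i(s)]\,d\pi\leq\epsilon
\]
for every player $i$ and every finite family of strategies $t^j\in C_i$ and polynomials $p_j$, of degree at most $d$ in each variable, with $\sum_jp_j^2\leq1$ on $C_i$.
\end{definition}

The polynomial case of \cite[Theorem 2.10]{spo} says that $\pi$ is an $\epsilon$-correlated equilibrium exactly when it passes these tests for every $d$. The next theorem says what a single $d$ gives.

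\begin{theorem}
\label{thm:degree}
Let $d\geq6$. There are a constant $c$, depending only on $k=\sum_ik_i$, and a transition kernel from each $C_i$ to a set of at most $d^{k_i}$ points of $C_i$, depending only on $C_i$ and $d$, with the following property.

Suppose $\pi$ passes the tests of degree $d$ with tolerance $\epsilon$. Draw $s$ from $\pi$ and apply the kernels independently to its components to obtain $\hat s$. Then $\E|\hat s-s|^2\leq c/d^2$, the law $\hat\pi$ of $\hat s$ is an $(\epsilon+\delta)$-correlated equilibrium, and $|\int u_i\,d\hat\pi-\int u_i\,d\pi|\leq\delta$ for all $i$. Here we may take
\begin{enumerate}
\item $\delta=c\,\omega(1/d)$, if $\omega$ is a concave nondecreasing modulus of continuity for the utilities;
\item $\delta=cM/d^2$, if $C_i=[-1,1]^{k_i}$ for all $i$ and the gradients of the utilities are bounded by $M$ and $M$-Lipschitz.
\end{enumerate}
\end{theorem}

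As $d\to\infty$ we have $\hat\pi\to\pi$, so weak* closedness recovers the characterization by squares. The proof requires an approximate partition of unity by sums of squares, with small bias even at the endpoints of the interval.

\begin{lemma}
\label{lem:kernel}
For each $m\geq1$ there are univariate polynomials $f_x$, $x\in G_m$, each a sum of squares of polynomials of degree at most $6m$, such that for $s\in[-1,1]$
\[
1-\frac{144}{m^2}\leq\sum_xf_x(s)\leq1,\qquad
\Big|\sum_xf_x(s)(x-s)\Big|\leq\frac{51}{m^2},\qquad
\sum_xf_x(s)(x-s)^2\leq\frac{33}{m^2}.
\]
\end{lemma}

\begin{proof}
We begin with polynomials which are nonnegative only on $[-1,1]$. Let $\Phi$ be the random angle of Proposition \ref{prop:korovkin} and $\rho=\E\cos\Phi$, so $0\leq1-\rho\leq5/m^2$. For $s=\cos\theta$ let $Y=\cos(\theta+\Phi)$, and obtain $X$ by rounding $Y$ without bias to an adjacent point of $G_m$. Then $g_x(s)=\prob(X=x)$ is an even trigonometric polynomial in $\theta$ of degree at most $m$, hence a polynomial in $s$ of degree at most $m$. Since $(Y-s)^2\leq2-2\cos\Phi$ and rounding adds variance at most $1/(4m^2)$,
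\[
\E X=\rho s,\qquad \E(X-s)^2\leq11/m^2.
\]
Let $z\in\{-1,1\}$ be an endpoint nearest to $s$, and put $b=\E|X-z|=1-\rho|s|$. We have $|s-z|\leq b\leq1-s^2+5/m^2$. The triangle inequality and Markov's inequality give
\begin{equation}
\label{eq:endpoint}
\E|X-s|\leq2b,\qquad \sum_xg_x(1-g_x)\leq2\prob(X\neq z)\leq2mb.
\end{equation}

Next we make the polynomials nonnegative on $\R$. Let $\kappa=U_{m-1}^2/m^2$, where $U_{m-1}(\cos\theta)=\sin m\theta/\sin\theta$ is the Chebyshev polynomial of the second kind. Then $\kappa\leq1$ on $[-1,1]$ and $\kappa\geq1$ outside it, so $(1-\kappa)(1-s^2)\geq0$ on $\R$. On $[-1,1]$ we also have $\kappa(1-s^2)\leq1/m^2$, and therefore $\kappa b\leq6/m^2$.

By Proposition \ref{prop:sos}, $g_x(1-g_x)=\sigma_x+(1-s^2)\tau_x$ for sums of squares $\sigma_x,\tau_x$, with both terms of degree at most $2m$. Put $r_x=\kappa(1-s^2)\tau_x$, which has degree at most $4m$. Then
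\[
g_x-r_x=g_x^2+\sigma_x+(1-\kappa)(1-s^2)\tau_x\geq0\quad\text{on }\R.
\]
On $[-1,1]$ we have $0\leq r_x\leq\kappa g_x(1-g_x)$. Writing $D=\sum_xr_x$, we obtain from \eqref{eq:endpoint}
\[
0\leq D\leq\min\{1,12/m\},\qquad \sum_xr_x|x-s|\leq12/m^2.
\]

Finally let $f_x=(1+D+D^2)(g_x-r_x)$. This is nonnegative on $\R$ and has degree at most $12m$, so it is a sum of squares as required. We have $\sum_xf_x=1-D^3$, and $0\leq D^3\leq144/m^2$ on $[-1,1]$. There $1+D+D^2\leq3$, so the other two sums are bounded by $3(5+12)/m^2$ and $3\cdot11/m^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Let $m=\lfloor d/6\rfloor$. Implied constants depend only on $k$. Move each scalar coordinate $t$ of $s$, independently, to $x\in G_m$ with probability $f_x(t)$, and to $0$ with the remaining probability. Call the result $X$. By Lemma \ref{lem:kernel}, both $|\E[X-s\mid s]|$ and $\E[|X-s|^2\mid s]$ are $O(d^{-2})$. Let $\hat s_i=\nu_i(X_i)$, where $\nu_i(x)$ is a point of $C_i$ nearest to $x$. Then $|\hat s_i-s_i|\leq2|X_i-s_i|$, which gives the bound on $\E|\hat s-s|^2$. In case 2 we have $\hat s=X$.

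For a departure function $\zeta$ of player $i$, split the gain $u_i(\zeta(\hat s_i),\hat s_{-i})-u_i(\hat s)$ as
\[
[u_i(\zeta(\hat s_i),\hat s_{-i})-u_i(\zeta(\hat s_i),s_{-i})]
+[u_i(s)-u_i(\hat s)]
+[u_i(\zeta(\hat s_i),s_{-i})-u_i(s)].
\]
Condition on $(s,\hat s_i)$ in the first bracket and on $s$ in the second, noting that $\hat s_{-i}$ is independent of $\hat s_i$ given $s$. In case 1, Jensen's inequality shows that both expectations are $O(\omega(1/d))$ in absolute value. In case 2, Taylor's formula and the bias bound give $O(M/d^2)$. The estimate for the second bracket is also the assertion about payoffs.

For $x\in G_m^{k_i}$ put $F_x(s_i)=\prod_lf_{x_l}(s_{i,l})$. This is a sum of squares of polynomials of degree at most $d$ in each variable, and $1-O(d^{-2})\leq\sum_xF_x\leq1$ on $C_i$. Treating each square as a separate test function gives
\[
\sum_x\int F_x(s_i)\,[u_i(\zeta(\nu_i(x)),s_{-i})-u_i(s)]\,d\pi\leq\epsilon.
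\]
The expectation of the third bracket differs from this sum by at most $O(d^{-2})(\max u_i-\min u_i)$. The last factor is $O(d\,\omega(1/d))$ in case 1, by concavity, and $O(M)$ in case 2.
\end{proof}

The following examples show that the noise cannot be omitted and that the exponent in case 2 cannot be improved.

\begin{example}
Let $u_1=xy=-u_2$ on $[-1,1]^2$. The uniform measure is a correlated equilibrium. Its vector of nonconstant moments of order at most $2d+2$ is interior to the set of all such vectors. It is therefore matched by a measure on finitely many points of any given dense set, and we may take these points to have distinct $x$-coordinates. This measure passes the tests of degree $d$ with tolerance $0$. But player $1$ can infer $y$ from $x$, and so can gain $\E|y|-\E xy\geq\E y^2=1/3$.
\end{example}

\begin{example}
\label{ex:sharp}
Let $u_1=y-(x-y)^2$ and $u_2=x$ on $[-1,1]^2$. Put $N=2d+4$ and $\eta=1/(4N)$. Let $\pi_d$ be the law of $x=\cos\theta$ and $y=x+\eta(1-x^2)$, with $\theta$ uniform. We claim that $\pi_d$ passes the tests of degree $d$ with tolerance $0$. Player $2$ is indifferent. For player $1$, a deviation $t=\cos\varphi$, and $\deg p\leq d$, the integrand is
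\begin{equation}
\label{eq:integrand}
p(x)^2\,[2\eta(t-x)(1-x^2)-(t-x)^2].
\end{equation}
This is a trigonometric polynomial in $\theta$ of degree less than $N$, so its mean equals its average over any $N$ equally spaced angles. Choose these angles at distance at least $\pi/(2N)$ from both $\pm\varphi$. At each of them the numbers $a_\pm=|\sin\frac{\theta\pm\varphi}{2}|$ are at least $1/(2N)$, so
\[
1-x^2\leq|\sin\theta|\leq a_++a_-\leq4Na_+a_-=2N|t-x|.
\]
Thus \eqref{eq:integrand} is nonpositive at all $N$ angles, which proves the claim.

Now $\int(u_1-u_2)\,d\pi_d=\eta/2-3\eta^2/8\geq\eta/4$. Under any $\delta$-correlated equilibrium, the departure $x\mapsto\E[y\mid x]$ gains $\E(\E[y\mid x]-x)^2\geq(\E[y-x])^2$, so $\E[u_1-u_2]\leq\sqrt\delta$. If such an equilibrium has payoffs within $\delta$ of those of $\pi_d$, then $\eta/4\leq\sqrt\delta+2\delta$. Hence $\delta=\Omega(d^{-2})$, however the equilibrium is constructed.
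\end{example}

\subsection{Payoff Sets of Polynomial Games}

We now turn to exact equilibria.

\begin{definition}
The \textbf{payoff set} of a game consists of the vectors $(\int u_i\,d\pi)_{i=1}^n$ with $\pi$ a correlated equilibrium. For a nonempty compact convex $K\subset\R^n$ let $h_K(a)=\max_{v\in K}\langle a,v\rangle$. We call $K$ \textbf{effectively closed} if $\{(a,b)\in\Z^n\times\Z: h_K(a)<b\}$ is computably enumerable.
\end{definition}

\begin{theorem}
\label{thm:universal}
Let $n\geq2$ and $K\subset\R^n$.
\begin{enumerate}
\item $K$ is the payoff set of an $n$-player polynomial game if and only if it is nonempty, compact, and convex. The degree of the utilities can be bounded in terms of $n$ alone.
\item Such a $K$ is the payoff set of a polynomial game with real algebraic coefficients if and only if it is effectively closed and contains a point with algebraic coordinates. If it is effectively closed and contains a rational point, the coefficients can be taken rational.
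\end{enumerate}
\end{theorem}

The proof uses two lemmas. The first shows that incentive constraints can impose a prescribed linear system on measures. The second builds a system whose solution is nonnegative exactly when infinitely many given inequalities hold.

\begin{definition}
A \textbf{network} is a finite simple bipartite graph with no $4$-cycles, with vertex classes $V_1,V_2$ and nonempty edge set $E$, together with:
\begin{itemize}
\item for each edge $e$, a line of positive slope $\rho_e$ in $\R^2$ and a closed segment $S_e\subset[0,1]^2$ of that line, possibly a point;
\item for each vertex $w$, a polyhedral cone $P_w$ of nonnegative vectors indexed by the edges at $w$, in which no vector has exactly one nonzero entry.
\end{itemize}
A \textbf{flow} is a family of finite nonnegative measures $\mu_e$ on the $S_e$ such that $(\mu_e^w(A))_{e\ni w}\in P_w$ for every vertex $w$ and Borel set $A\subseteq[0,1]$. Here $\mu_e^w$ is the first marginal of $\mu_e$ if $w\in V_1$ and the second if $w\in V_2$.
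\end{definition}

\begin{lemma}
\label{lem:network}
For every network there are affine injections $\iota_w:[0,1]\to(0,1)$, with disjoint images within each vertex class, and a two-player polynomial game whose correlated equilibria are exactly the probability measures
\begin{equation}
\label{eq:flowce}
\gamma\,\delta_{(-1,-1)}+\sum_{e=(i,j)\in E}(\iota_i\times\iota_j)_*\mu_e,\qquad\gamma\geq0,\quad(\mu_e)\text{ a flow}.
\end{equation}
Both utilities vanish on the segments $\hat S_e=(\iota_i\times\iota_j)(S_e)$. The $\iota_w$ have rational coefficients, and so do the utilities if the network is defined over $\Q$. One choice of the $\iota_w$ and one degree bound serve for all networks obtained from a given one by adding a homogeneous linear inequality to one of its cones.
\end{lemma}

\begin{proof}
\emph{Step 1: placing the network.} For $i\in V_1$ and $j\in V_2$ put $\iota_i(\xi)=a_i+\eta\xi$ and $\iota_j(\xi)=b_j-\eta\xi$. Let $I_i=\iota_i([-1,2])$ and $J_j=\iota_j([-1,2])$, with unions $I$ and $J$. The line of the edge $e=(i,j)$ is carried to the graph of a decreasing affine function
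\[
\ell_e(x)=b_j-\rho_e(x-a_i)-\eta o_e,
\]
where $o_e$ is the intercept of the original line. We choose rational $a_i,b_j$ and $\eta>0$ so that the following hold, along with their mirror images for the other player.
\begin{itemize}
\item[(P1)] The $I_i$ are disjoint subsets of $(\frac12,1)$. Moreover $\ell_f^{-1}(y)>\frac12$ for all $f\in E$ and all $y$ in $Y=[-1,1]\cup\bigcup_e\ell_e(I)$.
\item[(P2)] For $x\in I$ the numbers $\ell_e(x)$, $e\in E$, are distinct.
\item[(P3)] For $x\in I_i$ and distinct edges $e,e'$ at $i$, the equation $\ell_f^{-1}(\ell_e(x))=\ell_{f'}^{-1}(\ell_{e'}(x))$ implies $f=e$ and $f'=e'$.
\end{itemize}
By continuity it is enough to arrange these at $\eta=0$, where $I_i=\{a_i\}$. There (P1) holds when the $a_i$ and $b_j$ are distinct, less than $1$, and close enough to $1$. The other conditions forbid finitely many linear equations in the $a_i$ and $b_j$, so we need only check that none is an identity.

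Let $f=(p,q)$ and $f'=(p',q')$. In (P2), the identity
\[
b_q-\rho_f(a_i-a_p)=b_{q'}-\rho_{f'}(a_i-a_{p'})
\]
forces $q=q'$ and $p=p'$. In (P3), with $e=(i,j)$ and $e'=(i,j')$, the identity
\[
a_p+(b_q-b_j)/\rho_f=a_{p'}+(b_{q'}-b_{j'})/\rho_{f'}
\]
forces $p=p'$. Since $j\neq j'$, the coefficient of $b_j$ on the right is nonnegative, so $q=j$. Likewise $q'=j'$. As there are no $4$-cycles, $p=i$.

\emph{Step 2: the utility of player $1$.} Call a belief $p\in\Delta([-1,1])$ \emph{admissible} at $x\in I_i$ if $p=\sum_{e\ni i}p_e\delta_{\ell_e(x)}$, where $(p_e)\in P_i$ and $p_e=0$ unless $(x,\ell_e(x))\in\hat S_e$. Let $[\alpha_e,\beta_e]$ be the projection of $\hat S_e$ to the $x$-axis. List the inequalities $(x-\alpha_e)(x-\beta_e)p_e\leq0$ for all $e\in E$, together with the inequalities defining $P_i$ for all $i\in V_1$, as
\begin{equation}
\label{eq:admissible}
\sum_{e\in E}c_{ke}(x)p_e\leq0,\qquad k=2,\ldots,r.
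\end{equation}
A belief of the form $\sum_{e\in E}p_e\delta_{\ell_e(x)}$ is admissible at $x\in I$ if and only if it satisfies \eqref{eq:admissible}. Indeed, for $x\in I_i$ the first group of inequalities forces $p_e=0$ on edges not at $i$, and the inequalities of the other cones then hold trivially. Set $c_{0e}=c_{1e}=0$.

Each inequality will be enforced by a deviation $x\mapsto\sigma_k(x)$. Let $X$ be an upper bound for all the $\ell_f^{-1}$ on $Y$. Let $\sigma_0$ be the identity, and let $\sigma_1,\ldots,\sigma_r$ be increasing rational affine maps which send $[\frac12,X]$ to disjoint subintervals of $(-\frac12,0)$. For $\lambda=(k,e)\in\{0,\ldots,r\}\times E$ define
\[
t_\lambda(y)=\sigma_k(\ell_e^{-1}(y)),\qquad
W_\lambda(y)=\prod_{\lambda'\neq\lambda}(t_\lambda(y)-t_{\lambda'}(y)),\qquad
Z(x)=\prod_{k,e}W_{(k,e)}(\ell_e(x))^4.
\]
By (P1) and (P2), $Z>0$ on $I$. Consider the Hermite interpolation polynomials
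\[
A_\lambda(t,y)=\Big(1-2\sum_{\lambda'\neq\lambda}\frac{t-t_\lambda(y)}{t_\lambda(y)-t_{\lambda'}(y)}\Big)
\prod_{\lambda'\neq\lambda}\Big(\frac{t-t_{\lambda'}(y)}{t_\lambda(y)-t_{\lambda'}(y)}\Big)^2.
\]
As a function of $t$, $A_\lambda$ is $1$ at the node $t_\lambda(y)$ and $0$ at the other nodes, and its derivative vanishes at all of them. Its denominator divides $W_\lambda(y)^3$. Therefore
\[
B(t,y)=\sum_{k,e}(Zc_{ke})(\ell_e^{-1}(y))\,A_{(k,e)}(t,y)
\]
is a polynomial, and identically in $x$
\begin{equation}
\label{eq:jets}
B(\sigma_k(x),\ell_e(x))=Z(x)c_{ke}(x),\qquad \partial_tB(\sigma_k(x),\ell_e(x))=0.
\end{equation}
By the Weierstrass theorem there is a rational polynomial $\chi$ with $\chi\leq0$ on $\bigcup_j\iota_j([0,1])$ and $\chi\geq1$ on $[-1,1]\setminus J$. Put $H(t,y)=\prod_\lambda(t-t_\lambda(y))^2$ and
\[
u_1=B-RH,\qquad R(t,y)=\Lambda+\Big(\frac{2+2t}{3}\Big)^N-\chi(y)\Big(\frac{4-4t}{7}\Big)^N,
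\]
where $\Lambda$ and $N$ are positive integers. Note that $u_1(\sigma_k(x),\ell_e(x))=Z(x)c_{ke}(x)$. In particular $u_1$ vanishes on every $\hat S_e$.

\emph{Step 3: best responses.} We show that if first $\Lambda$ and then $N$ are chosen large enough, the following hold.
\begin{itemize}
\item[(a)] If $p$ is admissible at $x\in I$, then $x$ is a best response to $p$.
\item[(b)] If $x\in I$ is a best response to $p$, then $p$ is admissible at $x$.
\item[(c)] If $y\in[-1,1]\setminus J$, then $-1$ is the unique maximizer of $u_1(\cdot,y)$ on $[-1,1]$.
\end{itemize}
Below, $c_1,c_2,\ldots$ are positive constants independent of $x,y,t,p,\Lambda$, and $N$.

For (a), let $x\in I_i$ and $t\in[-1,1]$, and put $\varrho=\min_k|t-\sigma_k(x)|$. By \eqref{eq:admissible} and \eqref{eq:jets}, the function $\int B(\cdot,y)\,dp(y)$ is nonpositive and has zero derivative at each $\sigma_k(x)$. Taylor's formula gives $\int B(t,y)\,dp\leq c_1\varrho^2$.

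The second largest entry of a probability vector in $P_i$ is positive. By compactness there are thus distinct edges $e,e'$ at $i$ with $p_e,p_{e'}\geq c_2$. Write
\[
H(t,\ell_e(x))=H_e(t,x)\prod_k(t-\sigma_k(x))^2,\qquad
H_e(t,x)=\prod_k\prod_{f\neq e}\big(t-t_{(k,f)}(\ell_e(x))\big)^2.
\]
By (P1), (P3), and the disjointness of the intervals $\sigma_k([\frac12,X])$, the polynomials $H_e$ and $H_{e'}$ have no common zero in $[-1,1]\times I_i$. Their sum is therefore bounded away from zero there. The points $\sigma_k(x)$ are uniformly separated, so $\int H(t,y)\,dp\geq c_3\varrho^2$. On the support of $p$ we have $\chi\leq0$ and hence $R\geq\Lambda$. Fixing $\Lambda\geq c_1/c_3$, we get $\int u_1(t,y)\,dp\leq0=\int u_1(x,y)\,dp$ for every $N$.

For (b), let $Q(x,y)=\prod_e(x-\ell_e^{-1}(y))^2$. By \eqref{eq:jets} with $k=0,1$, this polynomial divides $B(x,y)$ and $B(\sigma_1(x),y)$. It also divides $H(\sigma_1(x),y)$. On $I\times[-1,1]$ we have $H(x,y)\geq c_4Q(x,y)$, because the nodes with $k\geq1$ are negative. So on this set
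\[
u_1(\sigma_1(x),y)-u_1(x,y)\geq Q(x,y)\,\big[c_4R(x,y)-c_5-c_5|R(\sigma_1(x),y)|\big]
\]
whenever $R(x,y)\geq0$. As $N\to\infty$, we have $R(x,y)\to\infty$ and $R(\sigma_1(x),y)\to\Lambda$, both uniformly. For large $N$ the bracket is positive, so $x$ can be a best response to $p$ only if $p$ is concentrated on the points $\ell_e(x)$. The deviation to $\sigma_k(x)$ then gains $Z(x)\sum_ec_{ke}(x)p_e$, so \eqref{eq:admissible} must hold.

For (c), put $\psi(t)=(4-4t)/7$ and recall that $\chi(y)\geq1$. For $t\in[-1,-\frac34]$ we have $H\geq c_6$ and $\psi\geq1$. On this interval the $t$-derivative of $u_1-\chi\psi^NH$ is bounded independently of $N$, while
\[
\partial_t(\chi\psi^NH)=\chi\psi^{N-1}\big(-\tfrac47NH+\psi\,\partial_tH\big)\longrightarrow-\infty
\]
uniformly. Hence $u_1(\cdot,y)$ is strictly decreasing there for large $N$. For $t\geq-\frac34$ we have $u_1\leq B+\chi H$, whereas $u_1(-1,y)\to\infty$ uniformly. This proves (c).

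\emph{Step 4: equilibria.} Construct $u_2$ in the same way with the players exchanged. A measure $\pi$ is a correlated equilibrium if and only if almost every recommendation is a best response to the conditional law of the other one. This follows from \cite[Corollary 2.14]{spo}, applied to indicator functions and rational deviations.

Suppose $\pi$ is a correlated equilibrium. By (b) and its mirror image, the part of $\pi$ where $x\in I$ or $y\in J$ is concentrated on $\bigcup_e\hat S_e\subset I\times J$. So for almost every $x\notin I$ the conditional law of $y$ avoids $J$, and (c) gives $x=-1$. Similarly $y=-1$ for almost every $y\notin J$. Thus $\pi$ has the form \eqref{eq:flowce} for some measures $\mu_e$ on the $S_e$.

For any measure of that form, the conditional probabilities $p_e$ at $x\in I_i$ are the densities of the measures $(\iota_i)_*\mu_e^i$ with respect to the marginal of $x$. They lie in $P_i$ almost everywhere if and only if their integrals over all Borel sets do. The same applies to $V_2$. By (a), (b), and (c), the measure is therefore a correlated equilibrium exactly when $(\mu_e)$ is a flow.

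The construction preserves rationality. For the last assertion, scale the added inequality so that its coefficients lie in $[-1,1]$. These coefficients enter the utility only through $B$, which is affine in them, and $c_2$ remains valid for a smaller cone. So all the constants, and hence $\Lambda$ and $N$, can be chosen uniformly.
\end{proof}

\begin{lemma}
\label{lem:inequalities}
Let $n\geq2$, and let $F_0,\ldots,F_n$ be real polynomials of degree at most $D$ in $q\geq1$ variables. Suppose that
\[
K=\Big\{v\in[-1,1]^n: F_0(k)+\sum_{j=1}^nv_jF_j(k)\geq0\text{ for all }k\in\N^q\Big\}
\]
contains $0$. Then $K$ is the payoff set of a polynomial game whose degree is bounded in terms of $n,q$, and $D$. If the $F_j$ have rational coefficients, so does the game.
\end{lemma}

\begin{proof}
Put $v_0=1$. Let $z(k,v)\in\R^r$ list the monomials $v_jk^\alpha$ with $0\leq j\leq n$ and $\sum_l\alpha_l\leq D$, ordered so that $z(0,v)=(1,v,0,\ldots,0)$. The inequalities defining $K$ read $\langle c,z(k,v)\rangle\geq0$ for a fixed $c\in\R^r$. By the binomial theorem, increasing $k_a$ by one multiplies $z(k,v)$ by an integer matrix. Write this matrix as $TM_a$, where $T$ is a positive integer so large that $M_1,\ldots,M_q$ have operator norm at most $1$ for the maximum norm.

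For $1\leq a\leq q$ let $D_a=[0,1]$ and $\phi_a(\xi)=(2a+\xi)/(2q+1)$. These maps are injective, and their images are disjoint subsets of $(0,1]$. Hence the points $\xi_{\mathbf a}=\phi_{a_l}\circ\cdots\circ\phi_{a_1}(0)$ are distinct as $\mathbf a=a_1\cdots a_l$ ranges over all words in $\{1,\ldots,q\}$, including the empty word. Also let $D_0=\{0\}$, and let $\phi_0$ be the identity.

\emph{The network.} Take one vertex in $V_1$, the \emph{hub}. For each label $(a,l,\pm)$ with $0\leq a\leq q$ and $1\leq l\leq r$, attach a $6$-cycle through the hub, called a \emph{wire}. Different wires share only the hub. The first five edges of a wire have the segment $\{(\xi,\xi):\xi\in D_a\}$, and the last has $\{(\phi_a(\xi),\xi):\xi\in D_a\}$. The lines are obtained by letting $\xi$ range over $\R$. At every vertex other than the hub, the cone requires the two entries to be equal. In a flow, each wire thus carries a single measure $\nu$ on $D_a$. The hub sees $\nu$ on the first edge and $(\phi_a)_*\nu$ on the last.

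The cone at the hub consists of the nonnegative vectors of the following form. The entries on the first and last edges of wire $(a,l,\pm)$ are $m_a\pm z_{a,l}$ and $m'_a\pm z'_{a,l}$, respectively. With $(m,z)=\sum_{a=0}^q(m'_a,z'_a)$, we require
\begin{equation}
\label{eq:hub}
(m_a,z_a)=\tfrac1{2q}(m,M_az)\quad(a\geq1),\qquad
z_0\in\{m_0\}\times\R^n\times\{0\}^{r-n-1},\qquad
\langle c,z\rangle\geq0.
\end{equation}
A nonzero vector of this cone has some $m_a$ or $m'_a$ positive, so it has at least $r\geq2$ nonzero entries. We have defined a network, and it depends on the $F_j$ only through the last inequality in \eqref{eq:hub}.

\emph{Its flows.} First omit that inequality. In a flow the quantities above become signed measures on $[0,1]$. Since $D_0=\{0\}$ and $m_0\pm z_{0,l}\geq0$, we have $(m_0,z_0)=\tau(1,z(0,v))\delta_0$ for some $\tau\geq0$ and $v\in[-1,1]^n$. The wires then give
\begin{equation}
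\label{eq:selfsimilar}
(m,z)=\tau(1,z(0,v))\delta_0+\frac1{2q}\sum_{a=1}^q(\phi_a)_*(m,M_az).
\end{equation}
The right side is a contraction with factor $\frac12$ in total variation, taken with respect to the maximum norm. The unique solution is
\begin{equation}
\label{eq:solution}
(m,z)=\tau\sum_{\mathbf a}(2q)^{-|\mathbf a|}\big(1,\;T^{-|\mathbf a|}z(k(\mathbf a),v)\big)\,\delta_{\xi_{\mathbf a}},
\end{equation}
where $|\mathbf a|$ is the length of the word and $k(\mathbf a)\in\N^q$ counts its letters. Conversely, \eqref{eq:solution} defines a flow for every $\tau\geq0$ and $v\in[-1,1]^n$. The measures on the wires are nonnegative because the $M_a$ have norm at most $1$.

The total mass of $m$ is $2\tau$, so that of the flow is $24r\tau$, whatever $v$ is. Let $\pi_v$ be the probability measure obtained by taking $\tau=1/(24r)$ and embedding the flow by the maps of Lemma \ref{lem:network}. It is affine in $v$, say $\pi_v=\pi_0+\sum_jv_j\nu_j$, and it does not depend on $c$.

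Now restore the inequality $\langle c,z\rangle\geq0$. The atoms in \eqref{eq:solution} are distinct and every $k\in\N^q$ occurs, so for $\tau>0$ the inequality holds exactly when $v\in K$. Lemma \ref{lem:network} gives a game $(u_1,u_2)$, of degree bounded in terms of $n,q$, and $D$, whose correlated equilibria are
\begin{equation}
\label{eq:allce}
\gamma\,\delta_{(-1,-1)}+(1-\gamma)\pi_v,\qquad\gamma\in[0,1],\quad v\in K.
\end{equation}

\emph{The payoffs.} The $x$-marginals of $\delta_{(-1,-1)},\pi_0,\nu_1,\ldots,\nu_n$ are linearly independent. Indeed, only the first charges $-1$, and among the others only $\pi_0$ has nonzero total mass. Moreover, $\pi_v$ gives mass $2\tau(1+v_j)$ to the interval of any vertex other than the hub on the wire $(0,j+1,+)$. The same reasoning applies to the $y$-marginals. Since polynomials are dense, finitely many moments already witness this independence.

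Set $u_j=0$ for $j\geq3$. By solving linear systems we obtain univariate polynomials $g_1(y),g_2(x),\ldots,g_n(x)$, of degree bounded independently of $c$, with
\[
\int g_j\,d\pi_v=v_j\quad\text{for all }v,\qquad g_j(-1)=-u_j(-1,-1).
\]
Give player $j$ the utility $u_j+g_j$. The added term does not depend on that player's strategy, and the strategies of players $3,\ldots,n$ affect nobody. So the correlated equilibria are the measures whose $(x,y)$-marginal has the form \eqref{eq:allce}. Their payoff vectors are $(1-\gamma)v$. These form exactly $K$, since $K$ is convex and contains $0$.

For rationality it remains to check that $\pi_v$ has rational moments when $v$ is rational. Integrate $\xi^l$ against \eqref{eq:selfsimilar}. This expresses the $l$th moment vector of $(m,z)$ as a rational affine function of the lower ones, plus its own image under a rational matrix of norm at most $\frac12$. By induction all these vectors are rational, and hence so are the moments of $\pi_v$.
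\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
\emph{Necessity.} A payoff set is a continuous linear image of the set of correlated equilibria, so it is nonempty, compact, and convex. Suppose the coefficients are algebraic. Every polynomial game has a finitely supported Nash equilibrium \cite{sop08}. For fixed support sizes this is a first order statement, so by Proposition \ref{prop:tarski} some Nash equilibrium has algebraic atoms and weights. Its payoff vector is an algebraic point of $K$.

Let $\Lambda$ be an integer Lipschitz constant for the utilities in the maximum norm. Let $V_m(a)$ be the maximum of $\sum_ia_i\int u_i\,d\pi$ over the $(2\Lambda/m)$-correlated equilibria of the finite game on $G_m^n$. This is a linear program with algebraic data. Put $V'_m(a)=V_m(a)+\frac\Lambda m\sum_i|a_i|$. Rounding a correlated equilibrium to the grid shows that $V'_m(a)\geq h_K(a)$. Every feasible $\pi$ is a $(3\Lambda/m)$-correlated equilibrium of the original game, so passing to limit points shows that $V'_m(a)\to h_K(a)$. Thus $h_K(a)<b$ if and only if $V'_m(a)<b$ for some $m$, and $K$ is effectively closed.

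\emph{Sufficiency.} Choose $v^*\in K$, algebraic or rational as appropriate. Replace $K$ by $(K-v^*)/T$, with $T$ a large integer, so that $0\in K\subseteq[-1,1]^n$. This is undone by replacing $u_i$ by $Tu_i+v_i^*$. For algebraic $v^*$ it preserves effective closedness. Indeed, for algebraic $\beta$, we have $h_K(a)<\beta$ exactly when $h_K(la)<b\leq l\beta$ for some integers $l\geq1$ and $b$.

Let $S=\{(a,b)\in\Z^n\times\N: h_K(a)<b\}$. Suppose we have a nonnegative polynomial $G(a,b,w)$, with $w$ a tuple of integer variables, such that for $(a,b)\in\Z^n\times\N$
\begin{equation}
\label{eq:detector}
\inf_wG(a,b,w)=0\ \text{ if }(a,b)\in S,\qquad \inf_wG(a,b,w)\geq1\ \text{ otherwise}.
\end{equation}
We claim that
\[
K=\{v\in[-1,1]^n:\langle a,v\rangle\leq b+|a|^2G(a,b,w)\text{ for all }a,b,w\}.
\]
A point of $K$ satisfies the inequalities with $(a,b)\in S$ by the definition of $S$. It satisfies the others because $\langle a,v\rangle\leq\sum_i|a_i|\leq|a|^2$. Conversely, a point of the right side satisfies $\langle a,v\rangle\leq h_K(a)+1$ for all $a\in\Z^n$. Scaling $a$ removes the $1$, and by homogeneity and continuity $\langle a,v\rangle\leq h_K(a)$ for all real $a$. So $v\in K$. After each integer variable is written as a difference of natural numbers, Lemma \ref{lem:inequalities} applies.

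It remains to find $G$. In part 2, $S$ is computably enumerable, and we take $G=P^2$ for the integer polynomial $P$ given by Proposition \ref{prop:mrdp}.

In part 1 we store $S$ in a single real coefficient. Fix a computable numbering $j=j(a,b)\geq1$ of $\Z^n\times\N$ without repetitions, and let $\theta=\sum_{(a,b)\in S}4^{-j(a,b)}$. The fractional part of $4^{j-1}\theta$ lies in $[\frac14,\frac13]$ if $(a,b)\in S$, and in $[0,\frac1{12}]$ otherwise. Consider the decidable set of integer tuples $(a,b,\alpha,\beta)$ for which $b\geq0$, $\beta\geq4^{j+3}$, and the fractional part of $4^{j-1}\alpha/\beta$ lies in $[\frac16,\frac12]$. Let $P(a,b,\alpha,\beta,w')$ represent this set as in Proposition \ref{prop:mrdp}, and put
\[
G=P^2+(\beta\theta-\alpha)^2,\qquad w=(\alpha,\beta,w').
\]
If $G<1$, then $P=0$ and $4^{j-1}|\theta-\alpha/\beta|<\frac1{256}$, which forces $(a,b)\in S$. Conversely, let $(a,b)\in S$. Dirichlet's theorem gives pairs $(\alpha,\beta)$ with $\beta$ arbitrarily large and $|\beta\theta-\alpha|\leq1/\beta$. For large $\beta$ the tuple belongs to the decidable set, so $\inf_wG=0$. This proves \eqref{eq:detector}. Since $P$ depends only on $n$, so does the resulting degree bound.
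\end{proof}

\begin{corollary}
There is a two-player polynomial game with rational coefficients whose payoff set is not semialgebraic. In particular this set is not a projection of the feasible set of any SDP.
\end{corollary}

\begin{proof}
The convex set $\{v:0\leq v_1\leq1,\ e^{v_1}-1\leq v_2\leq2\}$ contains $0$ and has a computable support function, so part 2 applies. Its boundary contains a transcendental arc.
\end{proof}

The set of joint moments of the correlated equilibria of this game, up to any order at least the degree of the utilities, also fails to be semialgebraic, since the payoff set is a linear image of it.

\begin{corollary}
There is a two-player polynomial game with rational coefficients in which every finitely supported correlated equilibrium pays $(0,0)$, while some correlated equilibrium pays $(1,1)$.
\end{corollary}

\begin{proof}
Apply the construction to $K=[0,1]^2$ with $v^*=0$. By \eqref{eq:solution}, a measure of the form \eqref{eq:allce} has infinite support unless $\gamma=1$.
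\end{proof}

\section{Computing Correlated Equilibria}
\label{sec:comp}

An approximation can be judged by the incentive to deviate from it, or by its distance from the exact equilibrium set. We prove rates in the first sense for both SDP algorithms of \cite{spo}. We then show that there is no computable rate in the second.

\subsection{Adaptive Discretization}

At iteration $k$, Algorithm 3.3 of \cite{spo} holds finite sets $\tilde C_i^k\subset C_i$ and selects an exact correlated equilibrium $\pi^k$ of the finite game on these sets. Let $\epsilon^k$ be the largest gain which a player can obtain against $\pi^k$ in the full game. For a player attaining this gain, the algorithm adds a best response to each recommendation from which a profitable deviation exists. Strategies are never removed. Convergence is proved in \cite[Theorem 3.6]{spo} by a covering argument, and smoothness makes that argument quantitative.

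\begin{proposition}
\label{prop:adaptive}
In a polynomial game with $|\partial^2u_i/\partial s_i^2|\leq M$ on $C$ for all $i$, where $M>0$, at most $n(3+\sqrt{2M/\epsilon})$ iterations have $\epsilon^k>\epsilon$. Hence $\min_{j\leq k}\epsilon^j=O(k^{-2})$.
\end{proposition}

\begin{proof}
If $\epsilon^k>\epsilon$, a player $i$ attaining $\epsilon^k$ has a recommendation $s_i$ whose conditional gain exceeds $\epsilon$. Let $g$ be the conditional expected utility, as a function of the strategy played, and let $t$ be the maximizer of $g$ which is added. Since $s_i$ maximizes $g$ on $\tilde C_i^k$, we have $g(t)>g(t')+\epsilon$ for every $t'\in\tilde C_i^k$. So $t$ is new, and it is an endpoint at most twice for each player. Otherwise $g'(t)=0$, and Taylor's formula gives $|t-t'|>\sqrt{2\epsilon/M}$ for every $t'\in\tilde C_i^k$. This can happen at most $1+\sqrt{2M/\epsilon}$ times for each player.
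\end{proof}

\subsection{Moment Relaxations}

The relaxations of \cite[Section 3.3]{spo} combine tests of bounded degree with necessary conditions on joint moments. We use the standard moment conditions and index the hierarchy by total degree.

\begin{definition}
A linear functional $L$ on the polynomials in $s$ of degree at most $2d$ is \textbf{feasible at order $d$} if $L(1)=1$ and
\[
L(q^2)\geq0,\qquad L((1-s_i^2)q^2)\geq0,\qquad L\big(p(s_i)^2[u_i(t,s_{-i})-u_i(s)]\big)\leq0
\]
for all $i$, all $t\in[-1,1]$, and all polynomials $p(s_i)$ and $q(s)$ for which the arguments have degree at most $2d$.
\end{definition}

Such an $L$ need not come from a measure, so Theorem \ref{thm:degree} does not apply directly. However, products of the polynomials of Lemma \ref{lem:kernel} are sums of squares, so $L$ assigns them nonnegative values.

\begin{theorem}
\label{thm:moment}
Fix a polynomial game and an integer $r$ at least as large as the degrees of the utilities. Let $d$ be large, let $L$ be feasible at order $d$, and put $m=\lfloor(d/n-r)/12\rfloor$. Then the weights
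\[
\mu(x)=L\big(f_{x_1}(s_1)\cdots f_{x_n}(s_n)\big),\qquad x\in G_m^n,
\]
define, after normalization, an $O(d^{-2})$-correlated equilibrium whose moments of order at most $r$ are within $O(d^{-2})$ of those of $L$. The implied constants do not depend on $L$. In general, no way of assigning equilibria to feasible functionals makes both errors $o(d^{-2})$.
\end{theorem}

\begin{proof}
Let $\|\cdot\|$ be the supremum norm on $[-1,1]$. For univariate polynomials $a_l$ of degree at most $d/n$ we have
\begin{equation}
\label{eq:product}
\Big|L\Big(\prod_la_l(s_l)\Big)\Big|\leq\prod_l\|a_l\|.
\end{equation}
To see this, normalize so that $\|a_l\|=1$ and write $A=\prod_la_l(s_l)$. The identity $1-A^2=\sum_l(1-a_l^2)\prod_{j<l}a_j^2$ and Proposition \ref{prop:sos} give $L(A^2)\leq1$. Also $L(A)^2\leq L(A^2)$, because $L((A-L(A))^2)\geq0$.

For $0\leq a\leq r$ put $e_a(s)=\sum_{x\in G_m}f_x(s)x^a$. Lemma \ref{lem:kernel} and Taylor's formula give $\|e_a\|\leq1$ and $\|e_a-s^a\|=O(d^{-2})$. All univariate factors below have degree at most $12m+r\leq d/n$. Replacing one factor at a time and using \eqref{eq:product}, we get
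\[
\sum_x\mu(x)x^\alpha=L\Big(\prod_le_{\alpha_l}(s_l)\Big)=L(s^\alpha)+O(d^{-2})
\]
for every monomial of degree at most $r$. In particular the nonnegative weights $\mu(x)$ sum to $1+O(d^{-2})$. This proves the assertion about moments.

Fix a player $i$ and a map $\zeta:G_m\to[-1,1]$. For a monomial $s^\alpha$ of $u_i$ put $h=\sum_{x\in G_m}\zeta(x)^{\alpha_i}f_x$, so $\|h\|\leq1$. Apart from its coefficient, this monomial contributes
\[
L\Big((h-e_{\alpha_i})(s_i)\prod_{l\neq i}e_{\alpha_l}(s_l)\Big)
\]
to the gain from $\zeta$ under $\mu$. Replace $e_{\alpha_l}(s_l)$ by $s_l^{\alpha_l}$ for $l\neq i$, and $e_{\alpha_i}(s_i)$ by $e_0(s_i)s_i^{\alpha_i}$. By \eqref{eq:product} this costs $O(d^{-2})$, uniformly in $\zeta$. Summing over monomials, we find that the gain is
\[
\sum_{x\in G_m}L\big(f_x(s_i)[u_i(\zeta(x),s_{-i})-u_i(s)]\big)+O(d^{-2}).
\]
Every term of the sum is nonpositive, since $f_x$ is a sum of squares.

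For the last assertion, integration against the measure $\pi_d$ of Example \ref{ex:sharp} is feasible at order $d$.
\end{proof}

It follows that the optimal welfare $\sum_iL(u_i)$ over the relaxation of order $d$ converges to the optimal welfare over correlated equilibria. This convergence obeys no computable bound.

\begin{corollary}
\label{cor:noncomputable}
There is a two-player polynomial game with rational coefficients for which the following problem is undecidable: given $w\in\Q$, is there a correlated equilibrium with $\int(u_1+u_2)\,d\pi\geq w$? For this game, no computable sequence converges to the optimal welfare with a computable error bound tending to zero. This applies in particular to the optimal values of the moment relaxations.
\end{corollary}

\begin{proof}
Let $S$ be a set of positive integers which is computably enumerable but undecidable, and put $\vartheta=1-\sum_{j\in S}4^{-j}$. This is the limit of a computable nonincreasing sequence of rationals, so $K=[0,\vartheta]\times\{0\}$ is effectively closed. Theorem \ref{thm:universal} gives a game with rational coefficients and optimal welfare $\vartheta$. A decision procedure or an error bound would let us compute $\vartheta$ to any accuracy, and hence decide $S$. The values of the relaxations are computable by Proposition \ref{prop:tarski}.
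\end{proof}

\section{Future Work}
\label{sec:future}

Each of our universal games has an obvious pure equilibrium, so Theorem \ref{thm:universal} does not address the cost of finding just one correlated equilibrium. Can an $\epsilon$-correlated equilibrium of a two-player polynomial game be found in time polynomial in the input size and $\log(1/\epsilon)$? We have not settled this, nor the related question in \cite{spo} of constructing a finitely supported correlated equilibrium without using a Nash equilibrium. We also do not know whether the exponent in Proposition \ref{prop:adaptive} is optimal.

The degree supplied by Theorem \ref{thm:universal} is very large. It would be useful to know the smallest degree at which a payoff set can fail to be semialgebraic, and whether generic games behave better. Finally, for rational coefficients the theorem leaves open the sets which contain an algebraic point but no rational one. All such sets have empty interior.

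\appendix
\section{Classical results}

\begin{proposition}[Markov--Luk\'acs; see {\cite[Section 1.21]{szego}}]
\label{prop:sos}
Let $p$ be a univariate polynomial of degree at most $2m$. If $p\geq0$ on $\R$, then $p$ is a sum of squares of polynomials of degree at most $m$. If $p\geq0$ on $[-1,1]$, then $p=\sigma+(1-s^2)\tau$ for sums of squares $\sigma$ and $\tau$ of degrees at most $2m$ and $2m-2$.
\end{proposition}

\begin{proposition}[Fej\'er--Korovkin; see \cite{devore}]
\label{prop:korovkin}
For each $m\geq1$ there is a random angle $\Phi$ whose density is an even trigonometric polynomial of degree $m$ and which satisfies $\E\cos\Phi=\cos\frac{\pi}{m+2}$. The density is proportional to $\big|\sum_{j=0}^m\sin\frac{(j+1)\pi}{m+2}\,e^{\mathrm{i}j\varphi}\big|^2$.
\end{proposition}

\begin{proposition}[Tarski; see \cite{bpr}]
\label{prop:tarski}
A first order sentence about ordered fields with real algebraic parameters holds over $\R$ if and only if it holds over the real algebraic numbers, and its truth is decidable. Projections of semialgebraic sets are semialgebraic.
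\end{proposition}

\begin{proposition}[Davis--Putnam--Robinson--Matiyasevich; see \cite{mat}]
\label{prop:mrdp}
For every computably enumerable $S\subseteq\Z^l$ there is a polynomial $P$ with integer coefficients such that $x\in S$ if and only if $P(x,w)=0$ for some tuple of integers $w$.
\end{proposition}

\begin{thebibliography}{99}\small

\bibitem{fixed} I. Anagnostides, C. Daskalakis, G. Farina, N. Golowich, T. Sandholm, and B. H. Zhang. Fixed sets and the hardness of computing correlated equilibria. arXiv:2610.28141, 2026.

\bibitem{bpr} S. Basu, R. Pollack, and M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}. Springer, 2006.

\bibitem{cs} V. Conitzer and T. Sandholm. New complexity results about Nash equilibria. \emph{Games Econ. Behav.} 63, 2008.

\bibitem{datta} R. S. Datta. Universality of Nash equilibria. \emph{Math. Oper. Res.} 28, 2003.

\bibitem{devore} R. A. DeVore. \emph{The Approximation of Continuous Functions by Positive Linear Operators}. Springer, 1972.

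\bibitem{fish} M. Fishelson, R. Kleinberg, P. Okoroafor, R. Paes Leme, J. Schneider, and Y. Teng. Full swap regret and discretized calibration. arXiv:2502.09332, 2025.

\bibitem{gm} L. Gamertsfelder and B. Mourrain. The effective countable generalized moment problem. arXiv:2501.09385, 2025.

\bibitem{gkv} S. Gribling, E. de Klerk, and J. C. Vera. Squared polynomial approximation kernels for the hypercube: improved error bounds and implications for Lasserre hierarchies. arXiv:2605.31496, 2026.

\bibitem{hs} S. Hart and D. Schmeidler. Existence of correlated equilibria. \emph{Math. Oper. Res.} 14, 1989.

\bibitem{kf} S. M. Kakade and D. P. Foster. Deterministic calibration and Nash equilibrium. \emph{J. Comput. System Sci.} 74, 2008.

\bibitem{kkr} F. W. Kong, P.-M. Kleniati, and B. Rustem. Computation of correlated equilibrium with global-optimal expected social welfare. \emph{J. Optim. Theory Appl.} 153, 2012.

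\bibitem{ls} M. Laurent and L. Slot. An effective version of Schm\"udgen's Positivstellensatz for the hypercube. \emph{Optim. Lett.} 17, 2023.

\bibitem{lsv} E. Lehrer, E. Solan, and Y. Viossat. Equilibrium payoffs of finite games. \emph{J. Math. Econ.} 47, 2011. arXiv:0902.2770.

\bibitem{mat} Yu. Matiyasevich. \emph{Hilbert's Tenth Problem}. MIT Press, 1993.

\bibitem{par} P. A. Parrilo. Polynomial games and sum of squares optimization. \emph{IEEE Conference on Decision and Control}, 2006.

\bibitem{ss} A. Salomaa and M. Soittola. \emph{Automata-Theoretic Aspects of Formal Power Series}. Springer, 1978.

\bibitem{stl} C. Schlosser, M. Tacchi, and A. Lazarev. Convergence rates for the moment-SoS hierarchy. arXiv:2402.00436, 2024.

\bibitem{sop08} N. D. Stein, A. Ozdaglar, and P. A. Parrilo. Separable and low-rank continuous games. \emph{Int. J. Game Theory} 37, 2008.

\bibitem{sop11} N. D. Stein, A. Ozdaglar, and P. A. Parrilo. Structure of extreme correlated equilibria: a zero-sum example and its implications. \emph{Int. J. Game Theory} 40, 2011. arXiv:1002.0035.

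\bibitem{spo} N. D. Stein, P. A. Parrilo, and A. Ozdaglar. Correlated equilibria in continuous games: characterization and computation. \emph{Games Econ. Behav.} 71, 2011. arXiv:0812.4279.

\bibitem{szego} G. Szeg\H{o}. \emph{Orthogonal Polynomials}. American Mathematical Society, 1975.

\bibitem{blom} A. Taveira Blomenhofer, S. Gribling, D. Henrion, M. Korda, P. Kumar, V. Magron, L. Slot, L. F. Vargas, and J. Vera. Optimal degree bounds for sum-of-squares representations. arXiv:2610.24638, 2026.

\bibitem{vig} G. Vigeral. A characterization of sets of equilibrium payoffs of finite games with at least 3 players. Preprint, Universit\'e Paris-Dauphine.

\bibitem{zg} Y. Zhao and T. Gan. Sharp degree bounds for Putinar certificates in terms of the positivity margin via analytic sums of squares. arXiv:2610.26976, 2026.

\end{thebibliography}
\end{document}
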